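# The dilute Potts model on random surfaces for all $0<Q\le4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the planar dilute Potts matrix model for every real $0<Q\le4$, with no assumption on the analytic structure of its resolvents. The saddle point equations are turned into a positive linear system, whose solutions parametrize the whole domain of convergence. This gives the critical line and the tricritical point in closed form, a first-order line, and proofs of the boundary and bulk exponents. We also find that the boundary transition line ends at the tricritical point only if $Q<2$.

## 1. Introduction

Spin systems on random surfaces are counted by matrix integrals in the large $N$ limit. For Potts spins with vacancies, Zinn-Justin [1] studied the integral over hermitean matrices

$$
Z=\int dA\,e^{\frac Nt\operatorname{tr}[-\frac\gamma2A^2+\frac\alpha3A^3]}
\Big(\int dB\,e^{\frac Nt\operatorname{tr}[-\frac\gamma2B^2+\frac\beta3B^3+AB]}\Big)^Q .
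$$

Its planar diagrams are cubic maps with vacant ($A$) and occupied ($B$) vertices. They carry a weight $Q$ per cluster and $t$ per face. One can absorb $t$ into $\alpha^2$ and $\beta^2$, and $t=1$ in [1]. Throughout,

$$\alpha\ge0,\qquad\beta>0,\qquad\gamma>\sqrt Q,$$

so that all weights are non-negative. The planar moments $A_k=\lim\frac tN\langle\operatorname{tr}A^k\rangle$ and $B_k=\lim\frac tN\langle\operatorname{tr}B^k\rangle$ are then power series in $t$ with non-negative coefficients. The two loop functions are

$$\omega_A(a)=\sum_{k\ge0}A_ka^{-k-1},\qquad\omega_B(b)=\sum_{k\ge0}B_kb^{-k-1}.$$

The model is solved in [1] case by case for $Q=1,2,3,4$, from a conjectured sheet structure. The cases $Q=1$ and $Q=2$ go back to [2] and [3]. For general $Q$, Daul [4] predicted the critical and tricritical exponents by matching singularities, and suggested the term $\operatorname{tr}A^3$. The undiluted model of Kazakov [5] was analysed further in [6,7]. Rigorous results on it include algebraicity at special $Q$ [8] and the critical behaviour at $Q=3$ [9]. Dilution is also formulated, but not worked out, in the loop approach of [10]. To our knowledge, the existence and position of the tricritical point for general $Q$, and the phase diagram around it, have not been established.

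Write

$$Q=4c^2,\qquad c=\cos\tfrac{\pi\theta}2,\qquad m=\theta^{-1}\sin\tfrac{\pi\theta}2,\qquad 0\le\theta<1,$$

with $m=\pi/2$ at $\theta=0$. Let $t_c(\alpha,\beta,\gamma)$ be the radius of convergence of $A_1$, and let $\Sigma=\{t_c=1\}$ be the continuum limit surface. We prove the following for every $0<Q\le4$.

**(i) Phase diagram.** The surface $\Sigma$ is the disjoint union of two analytic sheets $\Sigma_A,\Sigma_B$, a coexistence line, and a closed arc $\mathsf{CT}$. The line and the arc form the common border of the sheets. The coexistence line ends at $\mathsf T$, and the gradient of $t_c$ jumps across it.

**(ii) Critical line.** The arc is parametrized by $\sigma\in[-\theta,2]$. Put

$$X(y)=\frac{2(2-\sigma)}{4-\theta^2}y^2+\sigma y-\frac{\theta^2(2+\sigma)}4,\qquad d=\frac{(1-\theta^2)(3+\sigma)}{5(1+\sigma)},$$

and let $y$ be the largest root of

$$X(y)=\frac{2c(1+\sigma)}{3m}\sqrt{y+d}.\tag{1.1}$$

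Then

$$
\gamma^2=\frac{18m^2X(y)X'(y)}{(1+\sigma)^2},\quad
\beta^2\gamma^3=\frac{9c^4m^2(4-\theta^2)(4+\sigma)X'(y)^3}{(1+\sigma)^4},\quad
\alpha\beta=\frac Q8\Big(\frac9{(1+\sigma)^2}-1\Big).\tag{1.2}
$$

The undiluted critical point $\mathsf C$ is $\sigma=2$. The unique tricritical point $\mathsf T$ is $\sigma=-\theta$.

**(iii) Exponents.** Set $\chi=\partial_tA_1$, and define the string susceptibility exponent by $\chi(t_c)-\chi(t)\asymp(t_c-t)^{-\gamma_{\rm str}}$. For $Q<4$, this exponent and those of the dominant singularities of the loop functions are:

| | $\omega_A$ | $\omega_B$ | $\gamma_{\rm str}$ |
|---|---|---|---|
| $\Sigma_A$ | $3/2$ | $3/2$, $2/3$ or $1/2$ | $-1/2$ |
| $\Sigma_B$ | $1/2$ | $3/2$ | $-1/2$ |
| coexistence line | $3/2$ | $3/2$ | $-1/2$ |
| $\mathsf{CT}\setminus\{\mathsf T\}$ | $1-\theta/2$ | $(1-\theta/2)^{-1}$ | $-\theta/(2-\theta)$ |
| $\mathsf T$ | $1+\theta/2$ | $1+\theta/2$ | $-\theta/2$ |

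For $Q=4$ the first three rows are unchanged. The last two become $(a-a_*)\log^j(a-a_*)$ and $(b-b_*)/\log^j(b-b_*)$, with $j=2$ and $j=1$ respectively. In both cases $\chi(t_c)-\chi(t)\asymp1/|\log(t_c-t)|$.

**(iv) Boundary transition.** The locus in $\Sigma_A$ where $\omega_B$ has exponent $2/3$ ends at $\mathsf T$ if $Q<2$, and at the point $\sigma=0$ of the arc if $Q=2$. If $Q>2$ it stays away from the arc and meets the axis $\alpha=0$.

Section 2 treats the integral over $B$. Section 3 constructs all solutions with separate cuts, and section 4 identifies them with the planar series. Section 5 treats colliding cuts. Sections 6 and 7 give the boundary and bulk behaviour.

## 2. The external field problem

Let $F_k(a)$ be the planar average of $(B^k)_{ii}$ in the external field $A$, where $a$ is the $i$-th eigenvalue of $A$. Put $F=F_1$, and let $\langle\cdot\rangle$ now denote the linear form $a^k\mapsto A_k$. The planar Schwinger–Dyson equations [4,11] are

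$$\langle a^k(\gamma a-\alpha a^2-QF)\rangle=\sum_{i+j=k-1}A_iA_j,\tag{2.1}$$

$$\gamma F(a)-\beta F(a)^2=a+\beta\Big\langle\frac{F(a)-F(a')}{a-a'}\Big\rangle_{a'},\tag{2.2}$$

$$\big(\gamma b-\beta b^2-a-\omega_B(b)\big)\sum_kF_k(a)b^{-k-1}=\gamma-\beta b-\beta F(a).\tag{2.3}$$

Give $a$ degree 1 and $t$ degree 2. Then $A_k$ starts in degree at least $k+2$, and $F_k$ in degree at least $k$. Since $\gamma\ne Q/\gamma$, equations (2.1) and (2.2) determine these series recursively. We may substitute $b=\gamma/\beta-F(a)$ in (2.3), which gives the inversion relation of [1,4]:

$$\omega_B(b)=\gamma b-\beta b^2-a.\tag{2.4}$$

We shall work with six *couplings*: a polynomial $p(a)=p_0+p_1a-p_2a^2$ with $p_2\ge0$, and numbers $v>0$, $w$, $t>0$. The original model has

$$p(a)=\gamma a-\alpha a^2-\frac{Q\gamma}{2\beta},\qquad v=\beta^{-1/2},\qquad \frac wv=\frac{\gamma^2}{4\beta}.\tag{2.5}$$

Consider points $a_1<a_2\le a_3$ and a density $\rho$ of mass $t$ on $I=[a_1,a_2]$, with $0\le\rho\le{\rm const}\sqrt{(a-a_1)(a_2-a)}$. Put $z=\sqrt{a_3-a}$, $z'=\sqrt{a_3-a'}$ and

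$$Y(z)=vz+\int\frac{\rho(a')\,da'}{2z'(z'+z)}.$$

We call these data a *solution* if

$$2\,{\rm P.V.}\!\int\frac{\rho(a')\,da'}{a-a'}=p(a)+QY(z)\quad(a\in I),\qquad\int\frac{\rho\,da}z=w-va_3,\tag{2.6}$$

and

$$\kappa_B:=Y'(0)=v-\int\frac{\rho\,da}{2z^3}\ge0 .$$

For the couplings (2.5), the moments of $\rho$ and the function $F=\gamma/2\beta-Y$ satisfy (2.1) and (2.2). The first follows on integrating (2.6) against $a^k\rho$. The second follows from the identity

$$Y(z)^2+\int\frac{Y(z)-Y(z')}{z^2-z'^2}\rho(a')\,da'=v^2z^2+v\int\frac{\rho\,da'}{z'},$$

in which the terms quadratic in $\rho$ cancel after symmetrization. This is the known solution of the external field problem [11].

Solutions have three symmetries: translation of $a$, dilation of $a$, and multiplication of $\rho$ and all couplings by a positive constant. The function

$$V_0'(a)=p(a)+Qv\sqrt{w/v-a}$$

is strictly concave, so it has at most one zero $a_0$ with positive slope. We call this zero the *vacuum*. Suppose it exists, and put $h_A=p'(a_0)$ and $h_B=2v^{-1}\sqrt{w/v-a_0}$. The symmetries bring the couplings uniquely to $a_0=0$, $h_A=h_B$, $t=1$. This is the form (2.5), with

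$$\gamma^2=h_Ah_B>Q,\qquad\beta^2\gamma^3=th_A^3/v^4,\qquad\alpha\beta=p_2t/v^2,\tag{2.7}$$

because the right-hand sides are invariant.

**Small $t$.** Take the couplings (2.5), and write $I=[\bar a-2\sqrt R,\bar a+2\sqrt R]$ and $V'=p+QY$. We use the one-cut formula recalled in section 3. For $\phi$ holomorphic near $0$, it shows that $\int\phi\rho$ is analytic in $(\bar a,R,Y)$ and equals $RV''(\bar a)\phi(\bar a)+O(R^2)$.

The unknowns are $R$, $a_3$, the function $Y$ on a small disc in $a$, and $\bar a$. They are fixed, in this order, by the mass, the second equation (2.6), the definition of $Y$, and the vanishing of the arcsine average of $V'$. At $t=0$ the Jacobian is triangular, with diagonal $\gamma-Q/\gamma$, $v$, $1$, $\gamma-Q/\gamma$. Hence there is a locally unique solution, analytic at $t=0$. By formal uniqueness its moments are the $A_k$.

By (2.4), on this branch

$$b=\frac\gamma{2\beta}+Y(z),\qquad\omega_B(b)=\gamma b-\beta b^2-a_3+z^2.\tag{2.8}$$

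Indeed, both expressions for $\omega_B$ have the same Taylor coefficients in $t$ near $b=\gamma/\beta$, and these coefficients are analytic up to $b=\infty$.

The series $A_k$ and $B_k$ have non-negative coefficients. By Pringsheim's theorem, they converge and are given by $\rho$ and (2.8) as long as this branch continues analytically along $t>0$. By monotone convergence the same holds at the end of that interval.

## 3. Solutions with separate cuts

Let $J=[a_3,\infty)$ and $S(x)=\sqrt{(x-a_1)(x-a_2)}$. Taking the discontinuity of $Y$ across $J$ gives

$$f(a):=-\frac{dY}{da}=\int_J\frac{\tau(x)\,dx}{(x-a)^2},$$

$$\tau(x)=\frac{\sqrt{x-a_3}}\pi\Big[\kappa_B+(x-a_3)\int_I\frac{\rho(a)\,da}{2z^3(x-a)}\Big].\tag{3.1}$$

The bracket also equals $v-\int\rho\,da/(2z(x-a))$, so $0\le\tau\le v\sqrt{x-a_3}/\pi$.

The one-cut formula says that the first equation (2.6) is equivalent to two conditions. The arcsine average of $V'=p+QY$ over $I$ must vanish, and

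$$\rho(a)=\frac{M(a)}{2\pi}\sqrt{(a-a_1)(a_2-a)},$$

where $M(a)$ is the arcsine average of $(V'(a)-V'(a'))/(a-a')$ over $a'$. Here

$$M(a)=p_1-p_2\Big(a+\frac{a_1+a_2}2\Big)-Q\int_J\frac{\tau(x)\,dx}{(x-a)S(x)}.\tag{3.2}$$

Thus $M$ is strictly decreasing, and $M\le p'(a_1)$ on $I$. This bound gives compactness. If couplings and endpoints converge and $I$ does not shrink to a point, a subsequence of the densities converges, and (2.6) and $\kappa_B\ge0$ pass to the limit.

Put $\kappa_A=M(a_2)\ge0$. Subtracting this value in (3.2),

$$M(a)=\kappa_A+(a_2-a)\Big[p_2+Q\int_J\frac{\tau(x)\,dx}{(x-a)(x-a_2)S(x)}\Big].\tag{3.3}$$

Equations (3.1) and (3.3) form a linear system for $(\rho,\tau)$ with *positive kernels* and three *sources* $p_2,\kappa_A,\kappa_B$.

**Proposition 1.** *Let $\delta=(a_3-a_2)/(a_2-a_1)>0$. The solutions with these endpoints are in linear bijection with the non-zero triples $(p_2,\kappa_A,\kappa_B)\in[0,\infty)^3$. They depend analytically on the endpoints.*

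*Proof.* Introduce the harmonic measures of $J$ and $I$,

$$P_J(a,x)=\frac{\sqrt{a_3-a}}{\pi(x-a)\sqrt{x-a_3}},\qquad P_I(x,a)=\frac{S(x)}{\pi(x-a)\sqrt{(a-a_1)(a_2-a)}}.$$

Each is a probability density in its second argument. Apart from the sources, the system reads

$$\tau=\tfrac12(x-a_3)^2P_J\Big[\frac\rho{(a_3-a)^2}\Big],\qquad
\rho=\tfrac Q2(a-a_1)(a_2-a)^2P_I\Big[\frac\tau{(x-a_1)(x-a_2)^2}\Big].$$

As norms of $\rho$ and $\tau$, take the $L^1$ norms of the two brackets. The first map has norm at most $1/(2(a_3-a_1))$, and the second at most $Q(a_2-a_1)/2$. The product is $Q/(4(1+\delta))<1$.

The system therefore has a unique solution, the sum of its Neumann series. It is positive for non-negative sources, and analytic in the endpoints. The remaining couplings are read off in turn: $v$ from $\kappa_B$, $p_1$ from (3.2), $p_0$ from the arcsine condition, $w$ from (2.6), and $t$ from the mass. ∎

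Modulo the symmetries, these solutions form a prism: the half-line $\delta>0$ times a triangle of sources. We call a solution *regular* if $\delta,\kappa_A,\kappa_B$ are all positive.

## 4. The approach to the continuum limit

We now vary the mass, as in the theory of equilibrium measures [12]. Consider first any infinitesimal variation of a solution with $\delta>0$, taken at fixed $a$ and denoted by a dot. By (2.6),

$$Y=vz+\frac{w-va_3}{2z}-\int\frac{\rho(a')\,da'}{2z(z+z')}.$$

The derivative of this expression with respect to $a_3$ is $-(w-va_3-\int\rho\,da'/z')/4z^3=0$. Hence

$$2\,{\rm P.V.}\!\int\frac{\dot\rho\,da'}{a-a'}+Q\int\frac{\dot\rho\,da'}{2z(z+z')}=\dot p+Q\Big(\dot vz+\frac{\dot w-a_3\dot v}{2z}\Big),\qquad\int\dot\rho=\dot t.\tag{4.1}$$

Put $n(a)=\pi\dot\rho(a)\sqrt{(a-a_1)(a_2-a)}$. The motion of the endpoints is given by

$$M(a_1)\dot a_1=\frac{-4n(a_1)}{a_2-a_1},\qquad\kappa_A\dot a_2=\frac{4n(a_2)}{a_2-a_1},\qquad\kappa_B\dot a_3=\dot w-a_3\dot v-\int\frac{\dot\rho\,da}z.\tag{4.2}$$

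Suppose that only $t$ varies. We have

$$\frac1{z(z+z')}=\int\frac{P_J(a',x)\,dx}{x-a},\qquad{\rm P.V.}\!\int\frac{P_I(x,a')\,da'}{a-a'}=\frac1{a-x}\quad(a\in I).$$

So (4.1) says that $\dot\rho-c^2P_IP_J\dot\rho$ is a multiple of the arcsine law $P_I(\infty,\cdot)$. Therefore $\dot\rho=\dot t\,\nu$, where

$$\nu=c^2P_IP_J\nu+(1-c^2)P_I(\infty,\cdot),\qquad\int\nu=1.\tag{4.3}$$

This makes $\nu$ the stationary law of a Markov chain on $I$. It is unique, even among signed measures and even for $Q=4$, because $P_I(x,\cdot)\ge\sqrt{\delta/(1+\delta)}\,P_I(\infty,\cdot)$.

In particular, if no coupling varies then $\dot\rho=0$. At a regular solution (4.2) then fixes the endpoints, and hence the sources. *The six couplings are thus local analytic coordinates on the regular solutions.*

From now on the dot is $\partial_t$ at fixed $p,v,w$. Then

$$\dot\rho=\nu>0,\qquad\dot\tau=\tfrac12P_J\nu>0.$$

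Since $\nu$ is a mixture of the $P_I(x,\cdot)$, the function $n$ is positive and increasing, whereas $M$ is decreasing. So (4.2) gives

$$0<-\dot a_1\le\dot a_2,\qquad\dot a_3<0 .$$

Differentiating the definitions of $\kappa_A$ and $\kappa_B$,

$$\dot\kappa_A=-\frac{p_2}2(3\dot a_2+\dot a_1)-\frac Q2\int_J\Big[P_J\nu+\tau\Big(\frac{3\dot a_2}{x-a_2}+\frac{\dot a_1}{x-a_1}\Big)\Big]\frac{dx}{(x-a_2)S(x)},\tag{4.4}$$

$$\dot\kappa_B=-\int\frac{\nu\,da}{2z^3}+\frac34\dot a_3\int\frac{\rho\,da}{z^5}.\tag{4.5}$$

The endpoints stay in a bounded set, since $a_3\le w/v$. Keeping only the terms that contain $\nu$, and using $\kappa_B\le v$, we obtain

$$-\dot\kappa_A,\ -\dot\kappa_B,\ -\dot a_3\ \ge\ {\rm const}>0.\tag{4.6}$$

The constant is locally uniform in the couplings.

**Decreasing $t$.** Start from any regular solution. The quantities $\kappa_A$, $\kappa_B$ and $a_3-a_2$ increase and remain bounded. So the solution stays regular until $I$ shrinks to a point $a_0$, and there $t=0$. In the limit $V_0'(a_0)=0$ and

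$$V_0''(a_0)\ge\kappa_A+{\rm const}\cdot t,\tag{4.7}$$

with $\kappa_A$ and $t$ taken at the start. Hence a vacuum exists, and we have reached the small-$t$ branch of section 2. *Every regular solution is therefore the sum of the planar series.*

**Increasing $t$.** The mass is bounded, by (2.6). So the small-$t$ branch stays regular up to a finite value $t_c$. There it converges monotonically to a solution at which $\kappa_A$, $\kappa_B$ or $\delta$ vanishes. We shall see in section 7 that $\chi$ is singular at $t_c$, so that $t_c$ is indeed the radius of convergence.

The function $t_c$ is lower semicontinuous because regularity is an open condition. It is upper semicontinuous because (4.6) gives

$$t_c-t\le{\rm const}\cdot\min(\kappa_A,\kappa_B,a_3-a_2).$$

**Limits.** Suppose that a non-regular solution is a limit of regular ones. By (4.7) its couplings have a vacuum, and by continuity $t\le t_c$. Its density dominates those of the branch at all smaller masses, so it is the density of the branch at mass $t$. Since the solution is not regular, $t=t_c$.

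By Proposition 1, this applies to every non-regular solution with $\delta>0$. The part $\delta>0$ of $\Sigma$ is therefore in bijection with two faces of the prism and their common edge:

$$\Sigma_A:\ \kappa_A=0<\kappa_B,\qquad\Sigma_B:\ \kappa_B=0<\kappa_A,\qquad\text{coexistence}:\ \kappa_A=\kappa_B=0 .$$

The coexistence line is the analytic curve, parametrized by $\delta$, given by the Neumann series with the single source $p_2$.

## 5. The critical line and the tricritical point

It remains to treat $\delta=0$. Normalize $a_1=-1$ and $a_2=a_3=0$, and put $z=1/\cosh s$. For $Q=4$, read $\sinh(\theta s)/\theta$ as $s$.

**Proposition 2.** *Up to the symmetries, the solutions with $\delta=0$ are*

$$\rho_\sigma=\frac{(\sigma+\theta)\rho_{\mathsf C}+(2-\sigma)\rho_{\mathsf T}}{2+\theta},\qquad-\theta\le\sigma\le2,$$

*where*

$$\rho_{\mathsf C}=z^2\frac{\sinh\theta s}\theta,\qquad\rho_{\mathsf T}=\frac1{2-\theta}\Big(z^3\sinh(1-\theta)s+z^4\frac{\sinh\theta s}\theta\Big).$$

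*They have $\kappa_B=0$ and*

$$p(-y)=-\pi mX(y),\quad v=\frac{\pi(1+\sigma)}{6c},\quad\frac wv=d,\quad t=\frac{\pi(4-\theta^2)(4+\sigma)}{144m}.\tag{5.1}$$

*Each of them is a limit of regular solutions.*

*Proof. Existence.* Put $G(z)=Y(-z)$. The Cauchy transform of $\rho$ is $G(z)+G(-z)$, so the first equation (2.6) becomes

$$G(z+i0)+G(z-i0)-2\cos\pi\theta\;G(-z)=p(-z^2),\qquad0<z<1.\tag{5.2}$$

This is the equation of the $O(n)$ model [4,13], and we use its trigonometric solutions. Let $\theta>0$, and write $\cos\varphi=-1/z$ with $0\le\operatorname{Re}\varphi<\pi$. The homogeneous equation is solved by $z^j\cos\lambda\varphi$ for $(j,\lambda)=(2,\theta)$, $(4,\theta)$ and $(3,1-\theta)$.

With $\Gamma_n=\frac{\lambda2^n}{4\,n!}\Gamma(\frac{n+\lambda}2)\Gamma(\frac{n-\lambda}2)$, we have

$$\frac{\pi\cos\lambda\varphi}{\sin\pi\lambda}=-\sum_{n\ge0}\Gamma_nz^{-n},\qquad\int_0^\infty\frac{\sinh\lambda s\,\sinh s}{\cosh^{n+1}s}\,ds=\Gamma_n\quad(n\ge1).$$

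In $\rho_\sigma$, replace each $z^j\sinh\lambda s$ by $\pi z^j\cos(\lambda\varphi)/\sin\pi\theta$. The result is a homogeneous solution $H=-\frac12\sum_{k\ge-4}\mu_kz^{-k}$, where

$$\mu_k=2^{k+1}\,\Gamma\Big(1+\frac{k+\theta}2\Big)\Gamma\Big(1+\frac{k-\theta}2\Big)\frac{(k+3)(k+2+\sigma)}{(k+4)!}.$$

Moreover $\mu_k=\int\rho_\sigma z^{k-2}da$ for $k\ge-1$.

Choose $v=\mu_{-1}/2$, which means $\kappa_B=0$. Since $\mu_{-3}=0$,

$$G=H+\tfrac12(\mu_{-4}z^4+\mu_{-2}z^2+\mu_0).$$

So (5.2) holds with $p(-z^2)=\frac12(4-Q)(\mu_{-4}z^4+\mu_{-2}z^2+\mu_0)$. Also $w=\mu_1$ and $t=\mu_2$. The reflection formula for $\Gamma$ turns these values into (5.1). The case $\theta=0$ follows by continuity.

*Uniqueness.* Take any solution with $\delta=0$. Extend its density to an odd function $r(s)$, which is $O(e^{-|s|})$. Equation (5.2) becomes

$${\rm P.V.}\!\int_{\mathbb R}\Big[\coth\frac{s-s'}2-\cos\pi\theta\,\tanh\frac{s-s'}2\Big]r(s')\,ds'=Qvz-p_1z^2-p_2z^4+{\rm const}.$$

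The left side is in $L^2$, so the constant vanishes. With $\hat r(\xi)=\int e^{i\xi s}r\,ds$, we get

$$i\hat r(\xi)(\cosh\pi\xi-\cos\pi\theta)=Qv\sinh\frac{\pi\xi}2-\xi\cosh\frac{\pi\xi}2\Big(p_1+p_2\frac{\xi^2+4}6\Big).$$

Now $\hat r$ is holomorphic for $|\operatorname{Im}\xi|<1$. So the right side vanishes at $\xi=i\theta$, to third order if $\theta=0$. In both cases

$$4cmv=p_1+p_2(4-\theta^2)/6.$$

Hence $(p_1,p_2)$ determines $\rho$, which must be a linear combination of $\rho_{\mathsf C}$ and $\rho_{\mathsf T}$. The coefficient of $\rho_{\mathsf T}$ is non-negative because $p_2\ge0$. That of $\rho_{\mathsf C}$ is non-negative because $\rho\ge0$ and $\rho_{\mathsf T}/\rho_{\mathsf C}\to0$ as $z\to0$.

*Approximation.* Let $\delta\to0$ with $a_2-a_1=1$ and $a_3=0$. First take solutions with $p_2=0$, normalized by $p_1=1$. Then $M\le1$. The inequality $M\ge0$ and (3.1) bound $v$, and hence all couplings. By compactness and uniqueness, these solutions converge to a non-zero multiple of $\rho_{\mathsf C}$.

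Next take the single source $p_2$, equal to its value for $\rho_{\mathsf T}$. In the variables $a_2-a$ and $x-a_3$, the kernels of (3.1) and (3.3) increase as $\delta\downarrow0$. Since $\rho_{\mathsf T}$ solves the limiting system, it dominates all the Neumann series. Their increasing limit is a solution with $\delta=0$, with the same $p_2$, and bounded by $\rho_{\mathsf T}$. So it is $\rho_{\mathsf T}$.

Positive combinations of these two families converge to each $\rho_\sigma$. Taking $\kappa_A=0$, $\kappa_B=0$, or both positive in the first family, we approach $\rho_\sigma$ from $\Sigma_A$, from $\Sigma_B$, or through regular solutions. ∎

By section 4, the $\rho_\sigma$ are exactly the remaining points of $\Sigma$. The proof also shows that the arc borders both sheets, and that the coexistence line ends at $\mathsf T$.

For the couplings (5.1), the equation of the vacuum $a_0=-y$ is (1.1), and the stable root is the largest one. There

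$$h_A=\pi mX'(y),\qquad h_B=\frac{18mX(y)}{\pi(1+\sigma)^2}.$$

Substitution in (2.7) proves (1.2).

As a check, (1.2) gives $\alpha_{\mathsf T}\beta_{\mathsf T}=10,\ \frac{35}4,\ \frac{231}{32},\ 4$ for $Q=1,2,3,4$. These are the products of the values listed in [1]. For $Q=4$ the tricritical point is

$$9\pi^2y^4=4y+\tfrac{12}5\quad(y>0),\qquad\gamma^2=9\pi^2y^3,\qquad\alpha^2=\gamma/2,\qquad\beta^2=32/\gamma.$$

## 6. Loop functions and duality

The singularity of $\omega_A$ is read from $\rho$ at $a_2$. For $\delta>0$ its exponent is $1/2$ if $\kappa_A>0$, and $3/2$ if $\kappa_A=0$. The singularity of $\omega_B$ is found from (2.8), by lowering $z$ from $+\infty$ until $Y$ becomes singular or $Y'$ vanishes. Note that $Y$ is strictly convex for $z>-z_2$, where $z_2=\sqrt{a_3-a_2}$.

**The arc.** For $Q<4$ we have $\rho\sim{\rm const}\cdot z^{2g}$, with $g=1-\theta/2$ if $\sigma>-\theta$ and $g=1+\theta/2$ at $\mathsf T$. So $\omega_A$ has exponent $g$. Since $\kappa_B=0$,

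$$b-b_*=Y(z)-Y(0)=z^2\int_0^1\frac{\rho\,dz'}{z'^2(z'+z)}.$$

If $g<1$, this behaves as $z^{2g}$, and $\omega_B$ has the dual exponent $1/g$. If $g>1$, it equals $k_1z^2-k_2z^{2g}+\cdots$ with $k_1,k_2>0$, and $\omega_B$ has exponent $g$.

For $Q=4$ the density behaves as $z^2\log(1/z)$, or as $z^2$ at $\mathsf T$. The same formulas give the logarithms stated in (iii).

**The case $\kappa_B=0<\delta$.** Here $Y'(0)=0$, $Y''(0)>0$ and $Y'''(0)<0$. So $z^2$, and hence $\omega_B$, has exponent $3/2$.

**The sheet $\Sigma_A$.** We have $Y(-z)=\omega_A(a)-Y(z)$. Since $\kappa_A=0$, also $2\omega_A'(a_2)=p'(a_2)-Qf(a_2)$. Therefore

$$Y'(-z_2)=z_2D,\qquad D=p'(a_2)+(2-Q)f(a_2).\tag{6.1}$$

If $D<0$, then $Y'$ has a simple zero in $(-z_2,0)$, and $\omega_B$ has exponent $1/2$. This is the collapsed boundary of [1]. Otherwise we reach $-z_2$, where

$$b-b_*=\tfrac12D(a-a_2)+k(a-a_2)^{3/2}+\cdots,\qquad k>0 .$$

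The exponent is then $3/2$ for $D>0$, and $2/3$ for $D=0$.

At fixed endpoints, $D$ is linear in $(p_2,\kappa_B)$. It is negative at the end $\kappa_B=0$, by convexity of $Y$. Consider the other end, $p_2=0$. There (3.2) gives $p_1=Q\int\tau\,dx/((x-a_2)S(x))$, so

$$Q\sqrt{\frac\delta{1+\delta}}\,f(a_2)\le p_1\le Qf(a_2).\tag{6.2}$$

As $\delta\to0$ with $p_1=1$, this end converges to a multiple of $\rho_{\mathsf C}$. For that solution $\int\tau\,dx/x^2=\infty$, so $f(a_2)\to\infty$ by Fatou's lemma. There are three cases.

* **$Q<2$.** At $p_2=0$ we have $D>0$, so $D$ has exactly one zero for each $\delta$. As $\delta\to0$, $D\to+\infty$ at this end. It stays bounded at the other end, by domination by $\rho_{\mathsf T}$. So the zero tends to $\mathsf T$.
* **$Q=2$.** Again there is one zero for each $\delta$. Now $D=p'(a_2)$, which tends to $\pi m\sigma$ at $\rho_\sigma$. So the zero tends to $\sigma=0$.
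* **$Q>2$.** For small $\delta$, $D$ is negative at both ends, hence in between. For large $\delta$, (6.2) gives $D>0$ at $p_2=0$. So $D$ changes sign on the axis $\alpha=0$.

This proves (iv). For $Q=1$ the locus $D=0$ is the line $\mathsf{DT}$ of [1]. The diagrams for $Q=2,3$ are described there as being of the same type. We see that this particular line behaves differently.

The side $p_2=\kappa_A=0$ is the high-temperature part $\gamma<\gamma_{\mathsf C}$ of the undiluted model. Indeed, take $a_2-a_1=1$ and let $\delta\to\infty$. Then $\rho\le p_1\le Qv/(2\sqrt\delta)$, so $w/v-a_3=O(1/\delta)$, and (2.7) gives $\gamma^2\to Q$. Thus for $Q>2$, even without vacancies, a boundary of fixed spins collapses over a range of temperatures above the critical one.

## 7. Bulk behaviour

We have $\chi=\int a\,\nu(a)\,da$. By (4.3), this is an analytic function of the three endpoints.

### 7.1. Pure gravity

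Suppose $\delta>0$ at $t_c$. We first show that

$$\partial\chi/\partial a_2>0>\partial\chi/\partial a_3 .$$

Under $P_J(a,\cdot)$ we have $x=a_3+(a_3-a)W^2$, with $W$ a Cauchy variable. The law $P_I(x,\cdot)$ decreases stochastically with $x$, by its likelihood ratio. It increases with $a_2$, since enlarging $I$ lowers the harmonic measure of $[a_1,a]$.

So the chain (4.3) is monotone, and raising $a_2$ or lowering $a_3$ pushes it upwards. Its stationary mean then gains at least as much as it does in one step. The mean of $P_I(x,\cdot)$ is $x-S(x)$, which has positive derivative in $a_2$ and negative derivative in $x$. This proves the claim.

If $\kappa_A\to0$, then (4.2) and (4.4) show that $\partial_t\kappa_A^2$ has a negative limit. Hence $a_2(t_c)-a_2(t)\sim{\rm const}\sqrt{t_c-t}$. If $\kappa_B\to0$, the same holds for $a_3(t)-a_3(t_c)$, by (4.5). Any other endpoint moves at bounded speed. The square-root contributions to $\chi$ have the same sign, so $\gamma_{\rm str}=-1/2$.

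### 7.2. The arc

Now suppose that $\epsilon=a_3-a_2\to0$ as $t\uparrow t_c$, and let $a_*$ be the collision point. All endpoints are within $\epsilon$ of their limits.

We compute $\nu$ in an elliptic parametrization, as for the $O(n)$ model [14]:

$$a=a_1+(a_2-a_1)\operatorname{sn}^2u,\qquad k^2=\frac1{1+\delta}.$$

This maps the rectangle with sides $K,iK'$ onto the upper half-plane, with $I$ and $J$ as opposite sides. By separation of variables, each of $P_I,P_J$ divides the mode $\cos(j\pi\operatorname{Re}u/K)$ by $C_j=\cosh(j\pi K'/K)$. So (4.3) gives

$$\int\cos\frac{j\pi u}K\,d\nu=\frac{(1-c^2)C_j}{C_j^2-c^2}\qquad(j\ge1).$$

For $Q=4$, $u$ is therefore uniform on $[0,K]$. For $Q<4$, Fourier inversion shows that $\nu$ is the law of $a(2K's/\pi)$, where $s\in\mathbb R$ has density

$$\frac{\sin(\pi\theta/2)}\pi\,\frac{\cosh(1-\theta)s}{\cosh s}\asymp e^{-\theta|s|}.$$

Put $L=\pi K/2K'$, so that $e^{-2L}\asymp\epsilon$. We use the standard expansions

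$$\frac{a_3-a}{a_3-a_1}=\operatorname{dn}^2u=\Big[\frac\pi{2K'}\sum_{j\in\mathbb Z}\operatorname{sech}(s-2jL)\Big]^2=\sum_{j\in\mathbb Z}\operatorname{sech}^2(s-2jL)+O(\epsilon).$$

Let $Q<4$, and average the last expression. The term $j=0$ is constant. The other terms add up to a positive multiple of $e^{-2\theta L}(1+o(1))$. Since $\theta<1$,

$$\chi(t_c)-\chi(t)\asymp\epsilon^\theta.\tag{7.1}$$

The middle expression gives $a_3-a\asymp e^{-2|s|}$ for $|s|\le L$. Hence, for small $\ell$,

$$\nu(a_3-a\le\ell)\lesssim\ell^{\theta/2},\tag{7.2}$$

and the reverse bound holds for $\ell\ge\ell_0\epsilon$, with $\ell_0$ a large constant.

To relate $\epsilon$ to $t$, integrate $\dot\rho$ and $\dot\tau$:

$$\rho_{t_c}=\rho_t+\int_t^{t_c}\nu_{t'}\,dt',\qquad\tau_{t_c}=\tau_t+\frac12\int_t^{t_c}P_J\nu_{t'}\,dt'.$$

At $t_c$, the interval $[a_*-\ell_0\epsilon,a_*]$ has $\rho$-mass of order $\epsilon^{1+g}$. By the lower bound in (7.2), it gains mass at rate $\gtrsim\epsilon^{\theta/2}$ at all times after $t$.

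Conversely, the gap $(a_2(t),a_3(t))$ carries no mass at time $t$. At $t_c$ its total $\rho$- and $\tau$-mass is $\gtrsim\epsilon^{1+g}$, because (3.1) gives $\tau_{t_c}\gtrsim(x-a_*)^g$. It fills at a rate of at most

$$\nu(a_3-a\le\epsilon)+\int\min\Big(1,\sqrt{\frac\epsilon{a_3-a}}\Big)d\nu\lesssim\epsilon^{\theta/2},$$

where we used (7.2) and $\theta<1$. Together these bounds give

$$t_c-t\asymp\epsilon^{1+g-\theta/2}.$$

This is $\epsilon^{2-\theta}$ for $\sigma>-\theta$, and $\epsilon^2$ at $\mathsf T$. With (7.1) we obtain $\gamma_{\rm str}=-\theta/(2-\theta)$ and $\gamma_{\rm str}=-\theta/2$ respectively.

For $Q=4$, we have $\chi=a_3-(a_3-a_1)E/K$, with $E$ the complete elliptic integral of the second kind. So $\chi(t_c)-\chi(t)\asymp1/|\log\epsilon|$. The rates above now lie between ${\rm const}/|\log\epsilon|$ and a constant. Hence $\epsilon^2\lesssim t_c-t\lesssim\epsilon^2\log^2\epsilon$, which completes (iii).

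In every case $\chi$ fails to be Lipschitz at $t_c$, as was needed in section 4.

### 7.3. The first-order line

Fix endpoints with $\delta>0$. The linear problem (4.1) depends only on them, and by section 4 it is uniquely solvable for every variation of the couplings. The right-hand sides of the last two equations (4.2) thus define linear forms $R_A,R_B$ on these variations. Along any family of solutions,

$$R_A=\kappa_A\dot a_2,\qquad R_B=\kappa_B\dot a_3.$$

Both forms are non-zero on $\partial_t$.

The map to the couplings is an immersion on each sheet. Indeed, if the couplings do not vary, then $\dot\rho=0$. On $\Sigma_A$, (4.2) fixes $a_1$ and $a_3$, and the edge $\rho\sim{\rm const}\,(a_2-a)^{3/2}$ fixes $a_2$. On $\Sigma_B$, (4.2) fixes $a_1$ and $a_2$, and $\dot\kappa_B=\frac34\dot a_3\int\rho\,da/z^5=0$ fixes $a_3$.

So $t_c$ is analytic on each sheet. Its graph has tangent space $\ker R_A$ on $\Sigma_A$, and $\ker R_B$ on $\Sigma_B$.

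These two hyperplanes remain distinct on the coexistence line. To see this, take the solution with the same endpoints and with sources $(p_2,\kappa_A,\kappa_B)=(0,1,0)$, and translate it in $a$. The resulting variation of the couplings has $R_A\ne0$ and $R_B=0$. The directions generated by the symmetries are common to both hyperplanes. Hence the gradient of $t_c$ in $(\alpha,\beta,\gamma)$ is discontinuous, which completes (i).

## 8. Conclusion

Written in terms of the densities on its two cuts, the dilute Potts model is a positive linear problem for all $0<Q\le4$. Its three sources are the dilution and the two quantities whose vanishing produces the continuum limit. This yields the whole phase diagram, without the sheet-by-sheet analysis needed at integer $Q$. It also proves the duality $g\leftrightarrow1/g$ of [1] along the critical line, and the self-duality of $\mathsf T$ for $Q<4$.

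Several questions remain. We obtained the bulk exponents as $t\uparrow t_c$, and not the asymptotics of individual coefficients. For $Q>2$ we did not prove that the boundary transition on the axis $\alpha=0$ is unique. Finally, the Markov chain (4.3) requires $Q\le4$, so larger $Q$ needs another argument.
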